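\documentclass{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Groups with the most subgroups]{On the groups of a given even order with the most subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every even integer $r$, we determine up to an absolute constant factor the largest number of subgroups of a group of order $r$. When $r$ is divisible by a sufficiently large power of $2$, we determine this number exactly: it is attained only by the generalized dihedral group over the abelian group of order $r/2$ and squarefree exponent. Among solvable groups, the exact result holds for every even $r$.
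\end{abstract}
\maketitle

\section{Introduction}
Throughout, $R$ is a finite group of order $r=2^am$, with $m$ odd, and $\Sub(R)$ is the set of its subgroups. Borovik, Pyber and Shalev~\cite[Corollary~1.6]{BPS} proved that $|\Sub(R)|\le r^{(1/4+o(1))\log_2r}$. Spiga~\cite{Sp} made this explicit, and Fusari and Spiga~\cite{FS} reached
\begin{equation}\label{eq:FS}
|\Sub(R)|<c(2)\, r^{\frac{\log_2 r}{4}},\qquad c(2)=7.3719\ldots
\end{equation}
Recently Palcoux and Spiga~\cite{PS} found an elementary proof of~\eqref{eq:FS} and extended it to intervals of the subgroup lattice, improving on~\cite{GMS}. They also obtained the bound $c(p)r^{\log_p(r)/4}$, with an explicit constant $c(p)$, where $p$ is the least prime divisor of $r$.

These bounds are modelled on elementary abelian groups. For even $r$ they all have the shape~\eqref{eq:FS}, whatever the factorization of $r$. Our aim is to find the correct bound for each even order separately.

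For a real number $q>1$ and integers $b,c\ge0$, let
$$F_q(c,b):=\sum_{i=0}^c\qb{c}{i}_q q^{ib},$$
where $\qb ci_q$ is the Gaussian binomial coefficient. Writing $v_p(n)$ for the exponent of the prime $p$ in $n$, let
$$\alpha(n):=\prod_{p}F_p(v_p(n),0),\qquad \beta(n):=\prod_pF_p(v_p(n),1).$$
If $E_n$ is the abelian group of order $n$ and squarefree exponent, then $\alpha(n)$ is the number of subgroups of $E_n$ and $\beta(n)$ is the sum of their indices. For an abelian group $E$, the generalized dihedral group $\Dih(E)$ is the split extension of $E$ by an involution that inverts it. The group $\Dih(E_{n})$ has $\alpha(n)+\beta(n)$ subgroups.

\begin{theorem}\label{thm:order}
There is an absolute constant $C$ such that every finite group $R$ satisfies
$$|\Sub(R)|\le C\cdot 2^{a^2/4}\beta(m).$$
For every even $r$, the group $\Dih(E_{r/2})$ has more than $2^{\lfloor a^2/4\rfloor}\beta(m)$ subgroups.
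\end{theorem}

\begin{theorem}\label{thm:exact}
There is an absolute constant $a_0$ with the following property. Suppose that $r$ is even, and that $R$ is solvable or $a\ge a_0$. Then
$$|\Sub(R)|\le \alpha(r/2)+\beta(r/2),$$
with equality if and only if $R\cong\Dih(E_{r/2})$. Moreover, if $|\Sub(R)|>\beta(r/2)$, then $R$ is generalized dihedral.
\end{theorem}

In particular, a power of $r$ can be saved in~\eqref{eq:FS} whenever $R$ is not a $2$-group.

\begin{corollary}\label{cor}
There are absolute constants $C$ and $C'$ such that every finite group $R$ satisfies
$$|\Sub(R)|\le C\,m\prod_{p\mid r}p^{v_p(r)^2/4}\le C'\,r^{\frac{\log_2r}{4}-\frac{\log_2m}{12}}.$$
\end{corollary}

For $2$-groups, the maximum in Theorem~\ref{thm:exact} is classical (see~\cite[Corollary~4.2]{Sh}), and the runner-up was found by T\u{a}rn\u{a}uceanu~\cite{Ta}. Our formula agrees with the maxima tabulated in~\cite{OEIS} for all even $r\le72$.

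We conjecture that Theorem~\ref{thm:exact} holds with $a_0=1$, but we do not prove this. For non-solvable groups with $a<a_0$ we obtain the bound only up to the constant factor of Theorem~\ref{thm:order}. For odd $r$ we make no claim of sharpness. The solvable case is elementary. The general case uses the Classification of Finite Simple Groups, and we have not computed $C$ or $a_0$. No computer calculation is needed.

\section{Preliminaries}
The letter $C$ denotes an absolute constant, not necessarily the same at each occurrence, and $o(1)$ refers to $a\to\infty$, uniformly in $R$.

\subsection{The function $F_q(c,b)$}
The function $F_q(c,b)$ is non-decreasing in $b$ and is at least $q^{cb}$. For $0\le d\le c$, the $q$-Vandermonde identity gives
\begin{equation}\label{eq:V}
F_q(c,b)=\sum_{i=0}^d\qb di_qq^{ib}F_q(c-d,b+d-i).
\end{equation}
Keeping only the two extreme terms, we obtain
\begin{equation}\label{eq:step}
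F_q(c,b)\ge q^{db}F_q(c-d,b)+F_q(c-d,b+d)\qquad(1\le d\le c),
\end{equation}
with equality when $d=1$. Also, \eqref{eq:V} gives $F_q(c,b)\ge F_q(i,b)F_q(c-i,b)$, and hence
\begin{equation}\label{eq:prod}
F_q(c,b)\ge F_q(i,b)F_q(c-d,b+d-i)\qquad(0\le i\le d\le c).
\end{equation}
For $q\ge\sqrt2$ we have $q^{i(c-i)}\le\qb ci_q\le Cq^{i(c-i)}$, so
\begin{equation}\label{eq:size}
F_q(c,b)\le Cq^{(c+b)^2/4},\qquad\text{and}\qquad F_q(c,b)\ge q^{\lfloor (c+b)^2/4\rfloor}\ \text{ if } b\le1.
\end{equation}

Let $g_i:=F_2(i,0)$ and $U=U(r):=g_a\beta(m)$. For $a\ge1$, let $\eta:=g_{a-1}/g_a$. Since $g_a=g_{a-1}+F_2(a-1,1)$, we have $\eta\le1/2$ and
\begin{equation}\label{eq:U}
\beta(r/2)=(1-\eta)U,\qquad \alpha(r/2)+\beta(r/2)\le U.
\end{equation}
By~\eqref{eq:size}, $g_a$ and $\eta$ have orders of magnitude $2^{a^2/4}$ and $2^{-a/2}$. For $a\ge 2$ and $i\in\{0,1,2\}$, let $n_i:=F_2(a-2,i)$. Then
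\begin{equation}\label{eq:n}
n_0\le n_1\le n_2,\quad g_{a-1}=n_0+n_1,\quad g_a=n_0+3n_1+n_2,\quad n_0=o(n_1),\quad n_1=o(n_2).
\end{equation}
The next lemma is proved in Section~\ref{app:num}.

\begin{lemma}\label{l:num}
Let $p$ be an odd prime.
\begin{enumerate}
\item If $c_1,c_2\ge1$ and $c_1+c_2\ge3$, then $F_p(c_1,1)F_p(c_2,1)\le\frac12F_p(c_1+c_2,1)$.
\item If $c\ge2$ and $1\le i\le c$, then $p^iF_p(c-i,1)\le\frac35F_p(c,1)$.
\end{enumerate}
\end{lemma}

\subsection{Generalized dihedral groups}\label{sec:dih}
Let $E$ be abelian of order $n$. Sorting the subgroups of $\Dih(E)$ by their intersection with $E$ gives
\begin{equation}\label{eq:dih}
|\Sub(\Dih(E))|=\sum_{L\le E}(1+|E:L|)\le|\Sub(E)|+\beta(n)\le\alpha(n)+\beta(n).
\end{equation}
Here we use that a group of order $p^c$ has at most $\qb ci_p$ subgroups of order $p^i$~\cite[Corollary~4.2]{Sh}. Counting subgroups of prime order shows that equality holds throughout exactly when $E\cong E_n$. By~\eqref{eq:size}, this proves the lower bound in Theorem~\ref{thm:order}. It also reduces Theorem~\ref{thm:exact} to its last assertion.

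\subsection{Cocycles}
The following estimates are standard; compare~\cite{AG}.

\begin{lemma}\label{l:coc}
Let $Y$ be a finite group and let $V$ be an irreducible $\mathbb F_pY$-module. Let $\lambda$ be the number of factors in a chief series of $Y$ that are $Y$-isomorphic to $V$, and let $\nu$ be the number of non-abelian composition factors of $Y$. Then $|Z^1(Y,V)|\le|V|^{1+v_p(|Y|)}$ and $|Z^1(Y,V)|\le|V|^{1+\lambda+\nu}$. If $V$ is trivial, then $|Z^1(Y,V)|\le p^\lambda$.
\end{lemma}
\begin{proof}
We have $|Z^1(Y,V)|\le|V||H^1(Y,V)|$. The first bound follows because restriction to a Sylow $p$-subgroup is injective on $H^1$. For trivial $V$, we have $Z^1(Y,V)=\Hom(Y,V)$, of order at most $p^\lambda$.

Let $V$ be non-trivial and let $K$ be a minimal normal subgroup of $Y$. Then $V^K\in\{0,V\}$ and
$$|H^1(Y,V)|\le|H^1(Y/K,V^K)|\cdot|H^1(K,V)^Y|.$$
If $K$ is a $p'$-group, the last factor is $1$. If $K$ is a $p$-group, it is $|\Hom_Y(K,V)|$, which is at most $|V|$ and equals $1$ unless $K\cong V$. A non-abelian simple group $T$ is perfect and $2$-generated~\cite{AG}, so $|H^1(T,W)|\le|W|$ for irreducible $W$, and hence for all $W$. Thus, if $K\cong T^k$, the last factor is at most $|V|^k$. Induction gives $|H^1(Y,V)|\le|V|^{\lambda+\nu}$.
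\end{proof}

\subsection{Stages and weights}\label{sec:tree}
A \emph{stage} is a pair $(X,N)$ with $N\unlhd X\le R$. A subgroup $H$ \emph{fits} it if $HN=X$. We always write $Y:=X/N$ and, when a prime $p$ is under discussion,
$$b:=v_p(|Y|),\qquad c:=v_p(|N|).$$

We grow a rooted tree whose vertices are labelled by stages and whose edges are called \emph{steps}. The root is $(R,R)$, and the stages with $N=1$ are the leaves. At any other stage we choose a chief factor $V=N/N_1$ of $X$, and we attach successors so that every subgroup fitting $(X,N)$ fits one of them. Thus each subgroup $H$ has a \emph{path} from the root to a leaf $(H,1)$. The choices can be made so that the subgroups $N$ pass through any prescribed normal series of $R$.

When $V$ is abelian, the successors are $(X,N_1)$ and the pairs $(M,N_1)$ with $M/N_1$ a complement to $V$ in $X/N_1$. The first replaces $Y$ by an extension of $V$ by $Y$. The others leave $Y$ unchanged, and there are at most $|Z^1(Y,V)|$ of them. Non-abelian $V$ are treated in Section~\ref{sec:nonab}.

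Let $\mathcal H$ be a set of subgroups whose paths pass through a vertex $s$. Consider the subtree formed by these paths from $s$ onwards. A \emph{$p$-weight} is a non-negative function $w_p$ on this subtree such that:
\begin{itemize}
\item $w_p\ge1$ at the leaves;
\item if $V$ is a $p$-group, then $w_p(X,N)$ is at least the sum of the values at the successors;
\item if $V$ is an abelian $p'$-group, then $w_p(X,N)$ is at least the value at each successor.
\end{itemize}
If $R$ is solvable and we have a $p$-weight for each prime $p\mid r$, then induction from the leaves gives
\begin{equation}\label{eq:count}
|\mathcal H|\le\prod_{p\mid r}w_p(s).
\end{equation}

\section{Solvable groups}
By~\eqref{eq:U} and Section~\ref{sec:dih}, the following result contains the solvable case of Theorems~\ref{thm:order} and~\ref{thm:exact}.

\begin{theorem}\label{thm:solv}
If $R$ is solvable, then $|\Sub(R)|\le U$. If moreover $a\ge1$ and $R$ is not generalized dihedral, then $|\Sub(R)|\le(1-\eta)U$, and $|\Sub(R)|\le(1-\frac{11}{10}\eta)U$ when $a$ is sufficiently large.
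\end{theorem}

\begin{lemma}\label{l:std}
Let $R$ be solvable.
\begin{enumerate}
\item $F_2(c,b)$ is a $2$-weight, and $F_p(c,b+1)$ is a $p$-weight for odd $p$. We call these weights standard.
\item Let $p$ be odd and let $s$ be a stage with $b=0<c$. Suppose that, on each path from $s$, the first factor $V$ that is a $p$-group is central. Then there is a $p$-weight whose value at $s$ is at most $2/(p+1)$ times the standard one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For odd $p$, use Lemma~\ref{l:coc} and~\eqref{eq:step}. Let $|V|=2^d$. If $V$ is trivial, then $|Z^1(Y,V)|\le|V|^b$. Otherwise $d\ge2$ and $\lambda\le\lfloor b/2\rfloor$, so the same bound holds when $b\ge1$. In these cases~\eqref{eq:step} applies. If $b=0$ and $d\ge2$, then $|Z^1(Y,V)|\le2^d$, and the terms $i\in\{0,d-1,d\}$ of~\eqref{eq:V} give $F_2(c,0)\ge2^dF_2(c-d,0)+F_2(c-d,d)$.

(2) At the first $p$-factor there is just one complement, and below it we use the standard weight. Below the other successor, $Y$ has a central chief factor of order $p$. Hence Lemma~\ref{l:coc} gives $|Z^1(Y,V)|\le|V|^b$ there, and we may use $F_p(c,b)$. The resulting value at $s$ is $2F_p(c-1,1)$. Finally, $F_p(c,1)\ge(p+1)F_p(c-1,1)$ by~\eqref{eq:prod}.
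\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:solv}$]
The standard weights give $|\Sub(R)|\le U$. Suppose that $a\ge1$ and that $R$ is not generalized dihedral, and write $|\Sub(R)|=(g_a-\Delta)\beta(m)$. We need $\Delta\ge g_{a-1}$, and $\Delta\ge\frac{11}{10}g_{a-1}$ for large $a$. By $\eta\le 1/2$ and~\eqref{eq:n}, each lower bound for $\Delta$ found below implies both. We use the standard weight at every prime not explicitly mentioned.

\smallskip
\noindent\textsc{Case 1: $R$ has a normal subgroup of odd prime index.} Lemma~\ref{l:std}(2) at the root gives $\Delta\ge g_a/2$.

From now on $R$ has no such subgroup. A solvable group with abelian Sylow $2$-subgroups has $2$-length at most one. Hence every quotient of $R$ with abelian Sylow $2$-subgroups is $2$-nilpotent.

\smallskip
\noindent\textsc{Case 2: the Sylow $2$-subgroups of $R$ are not elementary abelian.} Choose $R_2\unlhd R$ maximal such that the same is true of $R/R_2$, and let $W=R_1/R_2$ be a chief factor of $R$. Then $W$ is a $2$-group and $R/R_1$ is $2$-nilpotent. If $|W|=2$, then $R/R_2$ is $2$-nilpotent, and so by maximality it is a $2$-group with Frattini subgroup $W$. If this $2$-group has a non-central involution $t$, we enlarge $W$ to $\langle t\rangle W$, and $R_1$ accordingly. Now one of the following holds.
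\begin{itemize}
\item[(a)] $W$ is elementary abelian and not central. We take $R_0\ge{\bf C}_R(W)$ of index $2$ in $R$.
\item[(b)] $|W|=2$ and the elements of order at most $2$ form a proper subgroup of $R/R_2$. We take $R_0/R_2$ of index $2$ containing them.
\end{itemize}

There are at most $g_{a-1}\beta(m)$ subgroups of $R_0$. The remaining subgroups of $R$ fit $(R,R_0)$, and we follow them through $R_1$ and $R_2$. Note that $b\ge1$ throughout. We use the $2$-weight $F_2(c-1,b+1)$ up to a special stage inside $W$, and the standard one afterwards. By Lemma~\ref{l:coc} and~\eqref{eq:step}, only the special stage needs checking.

In (b), the special stage has $V=W$. Every element of $R/R_2$ outside $R_0/R_2$ squares to the generator of $W$. So there is no complement, and the only successor has standard weight $F_2(c-1,b+1)$.

In (a), when a path reaches a stage $(X,R_1)$, the $X$-module $W$ is non-trivial. Suppose that it has a non-trivial composition factor. The special stage is the first at which $V$ is such a factor, say of order $2^d$. There all $2$-chief factors of $Y$ are central, so $|Z^1(Y,V)|\le2^d\le2^{(d-1)(b+1)}$. By~\eqref{eq:step},
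$$2^dF_2(c-d,b)+F_2(c-d,b+d)\le F_2(c-1,b+1).$$

Suppose instead that all composition factors are trivial. Choose a hyperplane $W_2$ of $[W,X]$ containing $[W,X,X]$, and $w\in W$ with $[w,X]\not\le W_2$. Then $W_0:=\langle w\rangle[W,X]/W_2$ is a non-trivial module of order $4$. We arrange that two consecutive steps traverse $W_0$, and we treat them together. The module $W_0$ is induced from the trivial module of a subgroup $Y_0$ of index $2$ in $Y$. By Shapiro's lemma, $|Z^1(Y,W_0)|=2|\Hom(Y_0,\mathbb F_2)|\le2^b$. Sort the supplements to $W_0$ by their intersection with $W_0$, which is one of its three submodules. The standard weights after the two steps then add up to at most
$$2^bF_2(c-2,b)+2^bF_2(c-2,b+1)+F_2(c-2,b+2)\le F_2(c-1,b+1).$$

At $(R,R_0)$ our weight equals $F_2(a-2,2)=n_2$. Hence $\Delta\ge g_a-g_{a-1}-n_2=2n_1$.

\smallskip
In the remaining cases $R=O\rtimes P$, where $P$ is an elementary abelian $2$-group and $O=[O,P]=R'\ne1$ has odd order. For $Q\le P$, let $s(Q)\beta(m)$ be the number of subgroups fitting $(OQ,O)$. Then $s(Q)\le1$ and $\Delta=\sum_Q(1-s(Q))$. Any chief factor $O/O_1$ of $R$ has prime order, and $P$ acts on it through a non-trivial character $\chi:P\to\{\pm1\}$. By Lemma~\ref{l:std}(2),
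\begin{equation}\label{eq:chi}
s(Q)\le1/2\quad\text{if }Q\le\ker\chi.
\end{equation}
We also use the following count. Given distinct non-trivial characters $\chi',\chi''$ of $P$, there are $n_0$ subgroups $Q$ on which $\chi'$, $\chi''$ and $\chi'\chi''$ are all trivial. There are $n_1$ on which a specified one alone is trivial, and $n_2$ on which none is.

\smallskip
\noindent\textsc{Case 3: for each $p\mid m$, a single character $\chi_p$ of $P$ occurs on the $p$-chief factors of $R$.} Then $O=[O,P]$ centralizes all these factors, so $O$ is nilpotent and each $\chi_p$ is non-trivial. By coprime action, $\ker\chi_p$ centralizes the Sylow $p$-subgroup of $O$. The other elements of $P$ act on it without non-identity fixed points, so they invert it and it is abelian. As $R$ is not generalized dihedral, $\chi_p\ne\chi_{p'}$ for some $p<p'$. We can apply Lemma~\ref{l:std}(2) at $p$ when $Q\le\ker\chi_p$, gaining a factor $1/2$, and at $p'$ when $Q\le\ker\chi_{p'}$, gaining a factor $1/3$. Hence $\Delta\ge\frac56n_0+\frac76n_1$.

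\smallskip
We are left with the situation where distinct characters $\chi_1,\chi_2$ of $P$ occur on the $p$-chief factors of $R$, for some odd $p$. Put $\psi:=\chi_1\chi_2$.

\smallskip
\noindent\textsc{Case 4: $v_p(m)\ge3$.} Let $t\in Q$ with $\psi(t)=-1$. At each stage from $(OQ,O)$ onwards, $X$ contains an involution of $tO$, unique up to conjugacy. Let $c_\pm$ be the multiplicities of its eigenvalues $\pm1$ on the $p$-factors still to be traversed, and let $b_\pm$ be those on the $p$-chief factors of $Y$. If $V$ is a $p$-group with multiplicities $d_\pm$, then $\lambda d_\pm\le b_\pm$. So Lemma~\ref{l:coc} gives
$$|Z^1(Y,V)|\le p^{d_+(b_++1)}\,p^{d_-(b_-+1)}.$$
Applying~\eqref{eq:step} for each sign with $d_\pm>0$ shows that $F_p(c_+,b_++1)F_p(c_-,b_-+1)$ is a $p$-weight. By Lemma~\ref{l:num}(1), $s(Q)\le1/2$ whenever $Q\not\le\ker\psi$. With~\eqref{eq:chi}, this gives $\Delta\ge g_a/2$ if $\chi=\psi$, and $\Delta\ge(n_0+2n_1+n_2)/2$ otherwise.

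\smallskip
\noindent\textsc{Case 5: $v_p(m)=2$.} The standard $p$-weight at $(OQ,O)$ is $2p^2+p+1$. By Lemma~\ref{l:coc}, the number of ways of passing through the $p$-factors is bounded as follows, and these bounds can be used in its place.
\begin{center}
\begin{tabular}{l|c|c}
$p$-factors on the path&number of ways&ratio to $2p^2+p+1$\\\hline
two trivial factors&$p+3$&$\le3/11$\\
one trivial and one non-trivial factor&$2(p+1)$&$\le1/2$\\
two non-isomorphic non-trivial factors&$(p+1)^2$&$\le8/11$\\
one factor of order $p^2$&$p^2+1$&$\le1/2$
\end{tabular}
\end{center}
Thus $s(Q)\le8/11$ when $Q\not\le\ker\psi$.

Suppose that $R$ has two chief factors of order $p$. As $O=R'$ centralizes them, the first two rows apply when both, respectively exactly one, of $\chi_1,\chi_2$ are trivial on $Q$. Hence $\Delta\ge g_a/2$ if one of $\chi_1,\chi_2$ is trivial on $P$, and $\Delta\ge\frac8{11}n_0+n_1+\frac3{11}n_2$ otherwise.

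Suppose that $R$ has a chief factor $W$ of order $p^2$. The group $\bar O$ induced by $O$ on $W$ is non-trivial. It is abelian, being a subgroup of $\mathrm{GL}_2(p)$ of order prime to $2p$. Since $\ker\psi$ acts on $W$ by scalars and $\bar O=[\bar O,P]$, the elements of $P\setminus\ker\psi$ invert $\bar O$. Choosing $O_1\ge{\bf C}_O(W)$, we get $\chi=\psi$ in~\eqref{eq:chi}. Now let exactly one of $\chi_1,\chi_2$ be trivial on $Q$, and let $H$ fit $(OQ,O)$. If $H$ is reducible on $W$, then its image is abelian by Maschke's theorem, so this image meets $\bar O$ trivially and $H$ acts as a conjugate of $Q$. Thus the second or the fourth row applies, and $s(Q)\le1/2$. Hence $\Delta\ge g_a/2$ if one of $\chi_1,\chi_2$ is trivial on $P$, and $\Delta\ge\frac12n_0+\frac32n_1+\frac3{11}n_2$ otherwise.
\end{proof}

\section{Non-solvable groups}
In this section $R$ is not solvable, so $a\ge2$. In particular, any absolute constant is at most $a^C$.

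\subsection{Notation and simple groups}\label{sec:simple}
For a finite group $G$, let $p^{-j_p(G)}$ be the probability that two random elements of a Sylow $p$-subgroup of $G$ commute. By Gallagher~\cite{Ga}, $j_p(G)\ge j_p(K)$ for $K\le G$, and $j_p(G)\ge j_p(K)+j_p(G/K)$ for $K\unlhd G$. Clearly $j_p(G)\le v_p(|G|)$. If the Sylow $p$-subgroups are non-abelian, the probability is at most $(p^2+p-1)/p^3$, so $j_p(G)\ge2/3$. We put $j:=j_2(R)$. The next lemma is proved in Section~\ref{app:cp}.

\begin{lemma}\label{l:cp}
A group $P$ of order $p^n>1$ with $j_p(P)=y$ has at most $8(n+1)n^{y}p^{n^2/4-yn/64}$ subgroups.
\end{lemma}

For a non-abelian simple group $S$, let $\mathfrak m(S)$ be the largest number of conjugacy classes of maximal subgroups not containing $S$ in an almost simple group with socle $S$. We have $\mathfrak m(\Alt(n))\le n^{1+o(1)}$ by~\cite{LMS}. For $S$ of Lie type of untwisted rank $\ell$ over a field of order $p^f$, we have
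\begin{equation}\label{eq:max}
\mathfrak m(S),\ |\Out(S)|\le(2\ell f)^C.
\end{equation}
For $\mathfrak m(S)$, see~\cite[Theorem~1.3]{LMS} and~\cite[Theorem~6.3]{GLT}. The bound is stated there as $O(\ell^6+\ell\log\log p^f)$. The term $\log\log p^f$ enters only as an estimate for the number of prime divisors of $f$, through the subfield subgroups; compare~\cite[Proposition~2.4]{Ha}.

In all cases $\mathfrak m(S)\le(\log|S|)^C$. If $S$ has a subgroup of index $n>1$, then $|S|\le n!$. So there is an absolute constant $\gamma\ge2$ such that
\begin{equation}\label{eq:gamma}
\mathfrak m(S)+1\le\tfrac12|S:L|^\gamma\quad\text{for all }L<S.
\end{equation}
Fix an absolute constant $\delta>0$ so small that $\gamma\delta\le1/256$ and
\begin{equation}\label{eq:delta}
8(n+1)n^yp^{2n}\le p^{3yn/256}\quad\text{for all primes $p$ and all }n\ge y\ge1/\delta.
\end{equation}
Call a non-abelian simple group $T$ \emph{large} if $|T|\le|T|_p^{\,\delta j_p(T)}$ for some prime $p$. For each large $T$ we fix such a prime $p(T)$; note that $j_{p(T)}(T)\ge1/\delta$. The next lemma is proved in Section~\ref{app:small}.

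\begin{lemma}\label{l:small}
Let $T$ be a non-abelian simple group that is neither large nor of the form $\PSL_2(q)$. Then $T$ has at most $C$ isomorphism types of non-abelian simple sections $S$, each with $\mathfrak m(S),|\Out(S)|\le C$. Moreover, every subgroup of $T$ has at most $C$ non-abelian composition factors.
\end{lemma}

We call a non-abelian simple group with abelian Sylow $2$-subgroups a \emph{Walter group}. By~\cite{Wa,Bo}, these are
$$\PSL_2(2^f),\qquad \PSL_2(q)\ \text{ with }q\equiv\pm3\!\!\pmod 8,\qquad J_1,\qquad {}^2G_2(q).$$
Each has one class of involutions. The size of this class is, respectively,
\begin{equation}\label{eq:inv}
2^{2f}-1,\qquad q(q\pm1)/2,\qquad 7\cdot11\cdot19,\qquad q^2(q^2-q+1).
\end{equation}
We use two facts that can be read from the subgroup lists in~\cite[II.8.27]{Hu}, \cite{atlas} and~\cite{Kl}. First, a subgroup of a Walter group, or of any $\PSL_2(q)$, has at most one non-abelian composition factor. Second, a subgroup $L$ of odd index in a Walter group is almost simple or has $O_2(L)\ne1$. Indeed, the maximal subgroups of odd index are $2$-local, or isomorphic to $\Alt(5)$, or subfield subgroups, and the assertion follows by induction.

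\subsection{Non-abelian steps}\label{sec:nonab}
Let $(X,N)$ be a stage with $V=N/N_1=S_1\times\cdots\times S_k$, where $S_i\cong S$ is non-abelian simple. Let $A$ be the group of automorphisms induced on $S_1$ by its normalizer in $X$, and identify $S$ with the socle of $A$. For $H$ fitting $(X,N)$, let $A_H\le A$ be the group induced by the normalizer of $S_1$ in $H$. Then $A=A_HS$, and $H$ permutes the $S_i$ transitively. The following lemma is a form of the reduction of Aschbacher and Scott~\cite{AS} and of Gross and Kov\'acs~\cite{GK}.

\begin{lemma}\label{l:AS}
\begin{enumerate}
\item Let $B<A$ with $BS=A$. There is a subgroup $M\ge N_1$ with $MN=X$ and $(M\cap N)/N_1=L_1\times\cdots\times L_k$, where $B\cap S\cong L_i\le S_i$, with the following property: if $A_H$ is conjugate into $B$, then $H$ lies in an $X$-conjugate of $M$.
\item The subgroups $M=HN_1$ with $A_H=A$ form at most $a(2|\Out(S)|)^k$ classes in $X$. Each of them other than $X$ has index $|S|^i$ for some integer $i\ge k/2$.
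\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $N_1=1$. Let $X_1={\bf N}_X(S_1)$ act on a set $\Gamma$, with $S_1$ transitive and $S_2\cdots S_k$ trivial. Let $\Omega$ be the set of maps $\phi:X\to\Gamma$ with $\phi(yx)=y\phi(x)$ for all $y\in X_1$, and let $X$ act by $(g\phi)(x)=\phi(xg)$. Evaluation on a transversal identifies $\Omega$ with $\Gamma^k$, on which $N$ acts coordinatewise and transitively. We have $X=X_1H$. If $H\cap X_1$ fixes $\omega\in\Gamma$, then $yh\mapsto y\omega$ is a well-defined point of $\Omega$ fixed by $H$. Taking $\Gamma=A/B$, and for $M$ the stabilizer of a point of $\Omega$, proves~(1).

Suppose $A_H=A$. Then $H\cap N$ is trivial or projects onto each $S_i$. In the second case it is a product of full diagonal subgroups, indexed by an $X$-invariant partition of $\{1,\dots,k\}$. It is self-normalizing in $N$, so $H={\bf N}_X(H\cap N)$. The partition is determined by the block containing $1$. This gives at most $2^{k-1}|\Out(S)|^k$ classes.

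If $H\cap N=1$, take $\Gamma=X_1/K$ with $K=(H\cap X_1)S_2\cdots S_k$. Then $N$ is regular on $\Omega$, so $H$ is a point stabilizer, and the class of $K$ determines that of $H$. Let $\rho:X_1/N\cong H\cap X_1\to A$ be the natural epimorphism. Then $K$ consists of the $x\in X_1$ that act on $S_1$ as $\rho(xN)$. The kernel of $\rho$ is the centralizer of a non-abelian chief factor of $X_1/N$, so there are at most $a/2$ choices for it. Given the kernel, there are at most $|\Out(S)|$ choices for $\rho$ up to $S$-conjugacy. The bound on the number of classes follows, and the indices are clear.
\end{proof}

We now define the successors of $(X,N)$. Those of \emph{type}~1 are the $X$-conjugates of the pairs $(M,M\cap N)$ from Lemma~\ref{l:AS}(1), where $B$ runs through representatives of the classes of maximal subgroups of $A$ not containing $S$. If $S$ is a Walter group, we add one more class of type~1, called \emph{principal}, given by $B={\bf C}_A(t)$ for an involution $t\in S$. The successors of \emph{type}~2 are the pairs $(M,N_1)$ from Lemma~\ref{l:AS}(2).

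The path of $H$ takes a principal successor if $S$ is a Walter group and $A_H$ centralizes an involution of $S$. Otherwise it takes a non-principal successor that $H$ fits, of type~2 if $A_H=A$ and of type~1 if not.

We let the tree follow a fixed chief series of $R$. We also require that, once a factor $N/N_1$ has been chosen, the later subgroups $N$ pass through $N_1$. The part of a path from $(X,N)$ to $(HN_1,N_1)$ is the \emph{segment} of the step taken at $(X,N)$. A non-abelian factor $T^n$ of the chief series is traversed by consecutive segments whose first steps have $V\cong T^k$, the numbers $k$ adding up to $n$. We call these segments \emph{runs on $T^k$}. Every non-abelian step lies in exactly one run.

The \emph{defect} $\varepsilon$ of a step from $(X,N)$ to $(M,N^*)$ is $0$ if $|V|=2$, and is $v_2(|N:N^*|)$ otherwise. Thus a step of type~2 has $\varepsilon\ge2k$. Let $e(H)\le a$ be the sum of the defects along the path of $H$.

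\begin{lemma}\label{l:defect}
Suppose that $S$ is a Walter group and that $A_H$ centralizes no involution of $S$. Then the segment of the step has total defect at least $1$. If $|A:A_H|$ is odd, it has total defect at least $2$.
\end{lemma}
\begin{proof}
We use induction on $|S|$ and work modulo $N_1$. The claim is clear for type~2, so let the step have type~1. If $|S_1:L_1|$ is even, then $\varepsilon\ge1$, and this cannot happen when $|A:A_H|$ is odd. So let $|S_1:L_1|$ be odd.

Suppose $O_2(L_1)\ne1$. As $A_H$ fixes no involution in it, $H$ does not induce a $2$-group on $W=\prod_iO_2(L_i)$. Intersect $W$ with the subgroups $N$ along the rest of the segment. This gives an $H$-invariant series of $W$, each non-trivial factor of which is $H$-isomorphic to an abelian factor $V$ of the segment. One of these has order greater than $2$, and that step has defect at least $2$.

Otherwise each $L_i$ is almost simple, with socle $S_i^*$ say. The product $\prod_iS_i^*$ remains a minimal normal subgroup until it occurs as the factor $V$ of a later step of the segment. Both hypotheses pass to that step, and induction applies.
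\end{proof}

\subsection{Weights and costs}
Fix $e\ge0$ and a set $\mathcal H$ of subgroups with $e(H)=e$, and consider the subtree formed by their paths. We add one condition to the definition of a $p$-weight. At a non-abelian step from $(X,N)$ to $(M,N^*)$, we require
\begin{equation}\label{eq:theta}
|X:M|_p\,w_p(M,N^*)\le\theta_p\,w_p(X,N),
\end{equation}
where $\theta_p:=|X:M|_p^{-1}$ if $p$ is odd and $p^6$ divides $|X:M|$, and $\theta_p:=1$ otherwise. Put $\theta:=\prod_p\theta_p$.

At a stage $(X,N)$, let $x$ be $e$ minus the defects of the previous steps, and let $b_0$ be the number of chief factors of $Y$ of order $2$. Let $\sigma_p(X,N)$ be the number of subgroups $Q$ of a Sylow $p$-subgroup $P$ of $X$ with $Q(P\cap N)=P$.

\begin{lemma}\label{l:weights}
For odd $p$, both $F_p(c,b+1)$ and $p^{2c}\sigma_p$ are $p$-weights. Both $F_2(c-x,b_0)F_{\sqrt2}(x,b-b_0+2)$ and $2^x\sigma_2$ are $2$-weights.
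\end{lemma}
\begin{proof}
At a non-abelian step, put $d=v_p(|N:N^*|)$ and $i=v_p(|X:M|)\le d$. Then $(c,b)$ becomes $(c-d,b+d-i)$. For $F_p(c,b+1)$, condition~\eqref{eq:theta} follows from~\eqref{eq:prod}, because $F_p(i,1)\ge p^i$ always, and $F_p(i,1)\ge p^{2i}$ for $i\ge6$ by~\eqref{eq:size}. Abelian steps are handled as in Lemma~\ref{l:std}.

Consider the first $2$-weight. If $|V|=2$, only its first factor changes, and $|Z^1(Y,V)|\le2^{b_0}$. If $|V|=2^d>2$, only its second factor changes. In this case $\lambda+\nu\le(b-b_0)/2$ in Lemma~\ref{l:coc}, so $|Z^1(Y,V)|\le\sqrt2^{\,d(b-b_0+2)}$. In both cases~\eqref{eq:step} applies. At a non-abelian step only the second factor changes, and~\eqref{eq:prod} applies because $F_{\sqrt2}(i,2)\ge2^i$.

The function $\sigma_p$ does not increase at any step, because $MN=X$ and we may choose $P$ to contain a Sylow $p$-subgroup of $M$. This gives~\eqref{eq:theta} for the other two functions. Now let $V$ be a $p$-group. For each successor $(M,N_1)$, the group $P\cap M$ is a Sylow $p$-subgroup of $M$. It is determined by any subgroup $Q\le P\cap M$ counted by $\sigma_p(M,N_1)$. In turn it determines $M$ up to conjugacy, since restriction to a Sylow $p$-subgroup is injective on $H^1(Y,V)$. Hence the sum of $\sigma_p$ over representatives of the classes of successors is at most $\sigma_p(X,N)$. Each class has at most $|V|$ members, and just one if $|V|=2$. The lemma follows.
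\end{proof}

\begin{lemma}\label{l:cost}
One can give each non-abelian step a cost $\kappa\ge1$, constant on each class of successors, so that $\sum\theta/\kappa\le1$ at each stage with $V$ non-abelian, the sum being over these classes. This can be done so that the product $\kappa(H)$ of the costs along the path of $H$ satisfies
$$\kappa(H)\le4\,a^{C(e(H)+j)}\prod_{T}|T|^\gamma,$$
where $T$ runs, with multiplicity, through the large composition factors of $R$.
\end{lemma}
\begin{proof}
Consider a step with $V\cong S^k$, in a run on a power of $T$. We distinguish three kinds of step.

(a) If $T$ is large, put $\kappa=a^\varepsilon|N:N^*|^\gamma$. Type~1 contributes at most $1/2$ to the sum, by~\eqref{eq:gamma}. So does type~2, by Lemma~\ref{l:AS} and $|\Out(S)|\le|S|$.

(b) Let $f_0\ge12$ be an absolute constant such that $\mathfrak m(\PSL_2(p^f))+1\le\frac12p^{f/2}$ for $f>f_0$. If $T$ is not large and $S\cong\PSL_2(p^f)$, with $p$ odd and $f>f_0$, put $\kappa=a^{3\varepsilon}$. For type~1, either $B$ is the normalizer of a Sylow $p$-subgroup of $S$, which has even index, or $|B\cap S|_p\le p^{f/2}$ by Dickson's list~\cite[II.8.27]{Hu}. In the latter case $\theta\le p^{-f/2}$. For type~2 we have $\varepsilon>0$, and $\theta\le p^{-fk/2}\le(2|\Out(S)|)^{-k}$ unless $M=X$. The sum is therefore at most $\frac12+(a+2)a^{-3}\le1$.

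(c) In all other cases $\mathfrak m(S),|\Out(S)|\le a^C$. This follows from Lemma~\ref{l:small} and~\eqref{eq:max}, noting that $f\le a$ when $S\cong\PSL_2(2^f)$. Put $\kappa=a/(a-1)$ for a principal step and $\kappa=a^{C(1+\varepsilon)}$ otherwise. For $C$ large enough, the non-principal classes contribute at most $1/a$ to the sum.

\smallskip
Consider the $2$-part of the product of the orders of the non-abelian composition factors of $N$. No step increases it, and each principal step decreases it. So a path has at most $a$ principal steps, and those of kind (c) cost at most $(a/(a-1))^a\le4$ in total. It remains to show that a path has at most $C(e(H)+j)$ non-principal steps of kind (c) with $\varepsilon=0$. Call these steps \emph{idle}, and consider a run on $T^k$ with $T$ not large.

Suppose that $T$ is a Walter group or $T\cong\PSL_2(q)$. A subgroup of $T$ has at most one non-abelian composition factor, and $H$ is transitive on the $k$ copies of $T$. So the non-abelian steps of the run have $V\cong S^k$, with $|S|$ strictly decreasing. If $T\cong\PSL_2(q)$ with $q$ odd, at most $f_0+1$ of them have kind (c). If $q$ is even, an idle step has $B\cap S$ solvable, so it is the last non-abelian step of the run. For the other Walter groups, Lemma~\ref{l:small} applies. Thus the run has at most $C$ idle steps.

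For any other $T$, let $C_0$ be the constant of Lemma~\ref{l:small}. Let $h(S)\le C_0$ be the number of types of non-abelian simple sections of $T$ of order less than $|S|$. Sum $(C_0+1)^{h(S)}$ over the non-abelian composition factors $S$ that the run has still to traverse. This sum decreases at each non-abelian step, so the run has at most $Ck$ such steps.

Finally, $R$ has at most $3j/2$ composition factors with non-abelian Sylow $2$-subgroups, so the runs on these contain at most $Cj$ idle steps. By Lemma~\ref{l:defect}, at most $e(H)$ runs on Walter groups contain an idle step.
\end{proof}

\begin{proposition}\label{p:main}
Let $P$ be a Sylow $2$-subgroup of $R$, and let
$$\Lambda_e:=4\,a^{C(e+j)}\,2^{aj/256}\,\beta(m)\min\left\{2^e|\Sub(P)|,\ g_{a-e}F_{\sqrt2}(e,2)\right\},$$
with $C$ as in Lemma~$\ref{l:cost}$. At most $\Lambda_e$ subgroups $H$ have $e(H)=e$. If $p$ is odd and $v_p(r)=1$, then at most $\Lambda_e/(p+1)$ of them have order divisible by $p$.
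\end{proposition}
\begin{proof}
A class of successors at a non-abelian step has at most $|X:M|$ members. By~\eqref{eq:theta} and Lemma~\ref{l:cost}, the induction that gave~\eqref{eq:count} now gives
$$\sum_{H\in\mathcal H}\kappa(H)^{-1}\le\prod_{p\mid r}w_p(R,R).$$
For a prime $p$, write $n=v_p(r)$ and $y=j_p(R)$. The product of $|T|^\gamma$ over the large factors with $p(T)=p$ is at most $p^{\gamma\delta yn}\le p^{yn/256}$. For $p=2$ this accounts for the factor $2^{aj/256}$, and we may use either $2$-weight of Lemma~\ref{l:weights}.

If $p$ is odd and $p=p(T)$ for some large factor $T$, then $y\ge1/\delta$, and we use $p^{2c}\sigma_p$. By Lemma~\ref{l:cp}, \eqref{eq:delta} and~\eqref{eq:size},
$$p^{yn/256}\,w_p(R,R)\le p^{n^2/4}\le F_p(n,1).$$
At the other odd primes we use $F_p(c,b+1)$. This proves the first claim.

If $v_p(r)=1$ and all members of $\mathcal H$ have order divisible by $p$, then $p\nmid|X:M|$ at every step of their paths. So the constant $1$ is a $p$-weight, and it replaces $F_p(1,1)=p+1$.
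\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:order}$]
By Theorem~\ref{thm:solv}, we may assume that $R$ is not solvable. From~\eqref{eq:size} and Lemma~\ref{l:cp},
\begin{equation}\label{eq:two}
g_{a-e}F_{\sqrt2}(e,2)\le Cg_a2^{e/2-e(a/2-3e/8)},\qquad |\Sub(P)|\le Cg_aa^{j+1}2^{-aj/64}.
\end{equation}
Note that $a/2-3e/8\ge a/8$, and that $e+j\ge2/3$ unless $e=j=0$. Bounding the minimum in $\Lambda_e$ by the geometric mean, we obtain
\begin{equation}\label{eq:decay}
\Lambda_e\le\left(a^C2^{-a/256}\right)^{e+j}U\qquad\text{if }e+j>0.
\end{equation}
If $e=j=0$, then $\Lambda_e\le4U$. Hence $\sum_e\Lambda_e\le5U$ for large $a$. For bounded $a$, both $e$ and $j$ are bounded, so $\sum_e\Lambda_e\le CU$. Finally, $U\le C2^{a^2/4}\beta(m)$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
By~\eqref{eq:size}, $F_p(n,1)\le Cp^{n^2/4+3n/4}$ for $n\ge1$. Also $C\le p^{1/4}$ for all but finitely many $p$. So Theorem~\ref{thm:order} gives the first inequality. For the second, put $z=\log_2m$. The base $2$ logarithm of $m\prod_pp^{v_p(r)^2/4}$ is at most
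$$z+\frac{a^2}4+\frac{z^2}{4\log_23}\le\frac{a^2}4+\frac{z^2}6+C\le\frac{(a+z)^2}4-\frac{z(a+z)}{12}+C,$$
because $4\log_23>6$.
\end{proof}

\section{The final cases}
We now complete the proof of Theorem~\ref{thm:exact}. We fix a sufficiently large $a$ and use induction on $m$. By Theorem~\ref{thm:solv}, it suffices to prove
\begin{equation}\label{eq:goal}
|\Sub(R)|\le(1-\eta)U
\end{equation}
for non-solvable $R$. If $j>0$, then $|\Sub(R)|=o(1)U$ by~\eqref{eq:decay}. So we assume that $R$ has abelian Sylow $2$-subgroups. Then
\begin{equation}\label{eq:errors}
\sum_{e\ge1}\Lambda_e=o(1)U,\qquad\sum_{e\ge2}\Lambda_e\le C2^{-3a/4}U=o(1)\eta U.
\end{equation}
The first estimate follows from~\eqref{eq:decay}. For the second, use~\eqref{eq:two} when $e\le a/4$, where $a/2-3e/8\ge13a/32$, and use~\eqref{eq:decay} when $e>a/4$.

\subsection{Reduction to $\PSL_2(q)$ with $q$ prime}
Let $O$ be the largest normal subgroup of $R$ of odd order. By Walter's theorem~\cite{Wa} and the Odd Order Theorem, there is $W\unlhd R$ with $R/W$ solvable and $W/O=T_1\times\cdots\times T_k$ a product of Walter groups. We take the chief series of $R$ through $O$ and $W$. Choose involutions $t_i\in T_i$, and let $J/O$ be the centralizer of $t_1\cdots t_k$ in $R/O$. By the Frattini argument $R=JW$, so
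$$u:=|R:J|=\prod_i|T_i:{\bf C}_{T_i}(t_i)|$$
is odd and greater than $1$. Put $\vartheta:=u\beta(m/u)/\beta(m)$, so that $u\,U(|J|)=\vartheta U$.

Let $\mathcal A$ be the set of subgroups conjugate into $J$. By induction and~\eqref{eq:U}, $|\mathcal A|\le u|\Sub(J)|\le\vartheta U$. Suppose that ${\bf N}_H(T_i)$ centralizes an involution of $T_i$ for every $i$. Translating one such involution along each $H$-orbit of factors shows that $H\in\mathcal A$. So Lemma~\ref{l:defect} gives $e(H)\ge1$ for all $H\notin\mathcal A$, and $|\Sub(R)|\le(\vartheta+o(1))U$. We may therefore assume $\vartheta>9/10$.

A prime $p\mid u$ contributes to $\vartheta$ the factor $p/(p+1)$ if $v_p(r)=1$, and at most $3/5$ otherwise, by Lemma~\ref{l:num}(2). Hence every prime $p\mid u$ satisfies $p\ge11$ and $v_p(r)=1$. By~\eqref{eq:inv}, $T_i\cong\PSL_2(q_i)$ with $q_i\ge11$ prime. It follows that $D_i:={\bf C}_{T_i}(t_i)$ is dihedral of order at least $12$, that $J$ is solvable, and that $|J|$ is prime to $u$. Moreover ${\bf N}_R(T_i)$ induces only inner automorphisms on $T_i$, because $\mathrm{PGL}_2(q_i)$ has non-abelian Sylow $2$-subgroups.

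Put $\xi:=\sum_{p\mid u}1/(p+1)$. From $9/10<\vartheta\le\exp(-\xi)$ we get $\xi<1$, and so $\vartheta\le1-\xi/2$. Let $\mathcal B$ be the set of subgroups whose order is not prime to $u$. It is disjoint from $\mathcal A$, so Proposition~\ref{p:main} and~\eqref{eq:errors} give
\begin{equation}\label{eq:B}
|\mathcal B|\le\xi U/8.
\end{equation}

Let $\mathcal C$ be the set of the remaining subgroups, and let $H\in\mathcal C$. For some $i$, the group $L\le T_i$ induced by ${\bf N}_H(T_i)$ centralizes no involution of $T_i$, and $|L|$ divides $|D_i|$. If $L$ were cyclic or dihedral, it would be a $2$-group or would normalize a subgroup of odd prime order. In either case it would lie in a conjugate of $D_i$. So Dickson's list gives $L\cong\Alt(4)$ or $\Alt(5)$. These have odd index in $T_i$, so $e(H)\ge2$ by Lemma~\ref{l:defect}. Thus $|\mathcal C|=o(1)\eta U$.

\subsection{The case where $J$ is not generalized dihedral}
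Theorem~\ref{thm:solv}, applied to $J$, gives
$$\frac{|\Sub(R)|}{U}\le\left(1-\frac\xi2\right)\left(1-\frac{11}{10}\eta\right)+\frac\xi8+o(1)\eta\le1-\eta,$$
which is~\eqref{eq:goal}.

\subsection{The case $J=\Dih(E)$}
A direct product of two non-abelian groups has no abelian subgroup of index at most $2$, so it is not a section of $J$. Hence $k=1$, and we write $T=T_1$ and $D=D_1$. We have $R/O=T\times K$ and $J/O=D\times K$, and $K$ is abelian for the same reason. The centre of the non-abelian generalized dihedral group $J/O$ is an elementary abelian $2$-group. So $K$ is elementary abelian of order $2^{a-2}$.

Every element of $J$ centralizes or inverts $O\le E$. The same then holds for $R$, which is generated by the conjugates of $J$. So the perfect group $W/O$ centralizes $O$. On the other hand, $D$ is non-abelian, so $J\cap W$ has an element outside $E$, and this element inverts $O$. Hence $O=1$, $R=T\times K$ and $|T|=4m$.

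If $L\le T$ and $|\Hom(L,\mathbb F_2)|=2^i$, then the number of subgroups of $R$ projecting onto $L$ is
$$\sum_{K_0\le K}|\Hom(L,K/K_0)|=F_2(a-2,i).$$
The group $T$ has $m/3$ four-subgroups, $m/3$ subgroups isomorphic to $\Alt(4)$, and at most $2m/15$ isomorphic to $\Alt(5)$. Hence $|\mathcal C|\le mn_0$. Each four-subgroup lies in three conjugates of $D$, so $|\mathcal A|\le u|\Sub(J)|-\frac23mn_2$. The odd part of $E$ is cyclic of order $m/u$, so $u|\Sub(E)|\le mg_{a-1}$. Now~\eqref{eq:dih} and~\eqref{eq:n} give, for large $a$,
$$|\mathcal A|+|\mathcal C|\le\vartheta(1-\eta)U+m\left(g_{a-1}+n_0-\tfrac23n_2\right)\le\left(1-\frac\xi2\right)(1-\eta)U.$$
Adding~\eqref{eq:B}, we obtain~\eqref{eq:goal}. This completes the proof of Theorem~\ref{thm:exact}.\qed

\section{Appendix}
\subsection{Proof of Lemma~\ref{l:num}}\label{app:num}
For (1), we may assume $c_2\ge2$. We have
$$F_p(c_2,2)-(p+2)F_p(c_2,1)=\sum_i\qb{c_2}{i}_pp^i(p^i-p-2).$$
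Put $z=\qb{c_2}{1}_p\ge p+1$. The terms with $i\le1$ add up to at least $-(2p+1)z$. The term with $i=2$ is $\qb{c_2}{2}_pp^2(p+1)(p-2)\ge p^2z$, and the others are positive. So $F_p(c_2,2)\ge(p+2)F_p(c_2,1)$.

Now use~\eqref{eq:V} with $c=c_1+c_2$, $d=c_1$ and $b=1$. The coefficients $\qb{c_1}{i}_pp^i$ add up to $F_p(c_1,1)$, and those with $i<c_1$ make up a fraction at least $1/(p+1)$ of this sum. Hence
$$F_p(c_1+c_2,1)\ge\frac{p+(p+2)}{p+1}F_p(c_1,1)F_p(c_2,1)=2F_p(c_1,1)F_p(c_2,1).$$

For (2), put $z=F_p(c-1,1)\ge p+1$. Comparing terms gives $F_p(c-1,2)\ge1+p(z-1)\ge(p-1)z$, so $F_p(c,1)\ge(2p-1)z$ by~\eqref{eq:step}. Also $p^iF_p(c-i,1)\le pz$ by~\eqref{eq:prod}, and $p/(2p-1)\le3/5$.\qed

\subsection{Proof of Lemma~\ref{l:cp}}\label{app:cp}
We count generating tuples, a standard device that also underlies~\cite{PS}. A $d$-generated group $Q$ of order $p^b$ has at least $p^{bd}\prod_{i\ge1}(1-p^{-i})\ge p^{bd}/4$ generating $d$-tuples. So $P$ has at most $4p^{d(n-b)}$ such subgroups. This settles the case $y=0$, so let $y>0$ and hence $n\ge3$. Fix $b$, put $h=\lfloor y/16\rfloor$, and recall that $y\le n$.

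If $|Q'|>p^h$, then $Q$ is generated by at most $b-y/16$ elements. The number of such $Q$ is at most $4p^{(n-y/16)^2/4}\le4p^{n^2/4-yn/64}$.

It suffices to obtain the same bound for the subgroups with $|Q'|\le p^h$. If $b\le3n/8$, it follows from $b(n-b)\le n^2/4-n^2/64$. Otherwise $b\ge2$ and $k:=\lfloor b/2\rfloor\ge n/8$. Choose $x_1,\dots,x_b\in P$ independently and uniformly, and let $z_i=[x_{2i-1},x_{2i}]$ for $i\le k$. For fixed $x$ and $z$, the solutions $x'$ of $[x,x']=z$ form at most one coset of ${\bf C}_P(x)$. So each $z_i$ takes any given value with probability at most $p^{-y}$.

If $|\langle z_1,\dots,z_k\rangle|\le p^h$, then for all but at most $h$ indices $i$, the element $z_i$ lies in the group $\langle z_1,\dots,z_{i-1}\rangle$, which has order at most $p^h$. The probability of this event is at most
$$\binom kh\,p^{(h-y)(k-h)}\le n^yp^{-15yn/256}.$$
Hence there are at most $4p^{b(n-b)}n^yp^{-15yn/256}\le4n^yp^{n^2/4-yn/64}$ such subgroups, which is the required bound up to the factor $n^y$ allowed in the statement. Summing over $b$ completes the proof.\qed

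\subsection{Proof of Lemma~\ref{l:small}}\label{app:small}
The claim is clear for groups of bounded order. The group $\Alt(n)$ contains $\Alt(6)^{\lfloor n/6\rfloor}$, so both $j_2$ and the exponent of $2$ in its order grow linearly in $n$. As $|\Alt(n)|\le n^n$, it is large for large $n$.

Let $T$ be of Lie type, of untwisted rank $\ell$, over a field of order $p^f$. Since $|T|\le|T|_p^3$ and $T$ is not large, $j_p(T)<3/\delta$. For large $\ell$, a Levi subgroup of $T$ has a section that is a direct product of at least $\ell/10$ groups $\PSL_3$ in characteristic $p$. Then $j_p(T)\ge\ell/15$. So $\ell$ is bounded.

Let $q=p^f$, or $q=p^{f/2}$ for the Suzuki and Ree groups. A Sylow $p$-subgroup $P$ of $T$ has order $q^n$, where $n$ is the number of positive roots, and $n>\ell$ because $T$ is not of type $A_1$. All but a proportion $C/q$ of the elements of $P$ are regular unipotent, and these have centralizers of order at most $Cq^\ell$; see~\cite[Section~5.1]{Ca}. Hence $p^{-j_p(T)}\le C/q$, and $f$ is bounded too.

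Thus $|T|\le p^C$, and $T$ has a faithful representation of bounded degree in characteristic $p$. By Larsen and Pink~\cite[Theorem~0.2]{LP}, every subgroup of $T$ has a normal subgroup of bounded index whose non-abelian composition factors are of Lie type in characteristic $p$. As $|T|\le p^C$, these factors are bounded in number, and each has bounded rank and bounded field degree. The lemma now follows from~\eqref{eq:max}.\qed

\end{document}
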